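\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{df}[tm]{Definition}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A short proof of the hydrodynamic limit of exclusion processes with killing on weighted Riemannian manifolds via an $L^1$-core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishiwata, Kawabi and Tsunoda recently showed that an exclusion process with killing on a proximity graph of a geodesically and stochastically complete weighted manifold converges, under diffusive scaling, to the unique bounded weak solution of a heat equation with a potential. We give a short proof of their theorem under the same hypotheses. We view a configuration as a function with values in $[0,1]$ and test it against the limiting semigroup in $L^1$. A single deterministic identity then gives both the convergence and the uniqueness. The proof uses no tightness argument, no parabolic regularity for weak solutions and no Brownian motion on the manifold. The convergence obtained is uniform in time.
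\end{abstract}

\section{Introduction}

A \textit{hydrodynamic limit} asserts that the density of a large system of randomly moving particles, observed on long scales of space and time, obeys a deterministic partial differential equation. The standard example is the \textit{exclusion process}, in which random walkers are forbidden to share a site. For symmetric jumps on a lattice, the equation is the heat equation (see \cite[Chapter 4]{KL99}).

On a curved space, the lattice must be replaced by a family of approximating graphs. Van Ginkel and Redig \cite{GR20} carried this out for compact manifolds. Junn\'e, Redig and Versendaal \cite{JRV24} treated complete weighted manifolds with Ricci curvature bounded below and a bounded weight, taking the uniqueness of weak solutions as a hypothesis. Using the discretization of \cite{IK24}, Ishiwata, Kawabi and Tsunoda \cite[Theorem 2.7]{IKT26} then derived the equation
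\[
\partial_tu=Lu,\qquad L:=\Delta_1-V,
\]
on a geodesically and stochastically complete weighted manifold $(M,g,\mu)$, with no bound on the curvature, the weight or the killing potential $V\ge0$.

Their proof, which is the only one we know of, proceeds by compactness. After estimating Dynkin's martingale, they prove tightness in a Skorokhod space of measure-valued paths and show that all limit points are bounded weak solutions. Uniqueness is a separate argument. It passes through time-dependent test functions, parabolic regularity, a stopped Feynman--Kac formula and the $L^1$-continuity of the Schr\"odinger kernel.

In this paper we replace all the steps after the martingale estimate by one identity and one density statement. Regard the configuration at time $t$ as a step function $v_t:M\to[0,1]$, and let
\[
R_t(f)=(v_t-u_0,f)-\int_0^t(v_s,Lf)\,ds
\]
be the amount by which it fails to solve the weak equation. If $u_t=P_tu_0$, where $P_t$ is the Schr\"odinger semigroup, then Fubini's theorem gives
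\begin{equation}\label{intro}
(v_t-u_t,\varphi)=R_t(\varphi)+\int_0^tR_s(P_{t-s}L\varphi)\,ds,\qquad \varphi\in C_c^\infty(M).
\end{equation}
The martingale estimate shows that $R(f)$ is small for $f\in C_c^\infty(M)$. The function $P_{t-s}L\varphi$ need not have compact support, and nothing uniform is known about the jump rates near infinity. However, the exclusion rule alone gives $|R_t(f)|\le\|f\|_1+t\|Lf\|_1$. It is therefore enough that $C_c^\infty(M)$ be a core for $L$ in $L^1(\mu)$, and we deduce this from stochastic completeness in a few lines. Uniqueness is the case $R=0$ of \eqref{intro}.

Let us say what is borrowed from earlier work. The estimates in Sections \ref{s:prelim} and \ref{s:dynkin} are essentially those of \cite[Sections 3.1 and 3.3]{IKT26}, which build on \cite{IK24}. In particular, the cancellation of the quadratic term by detailed balance comes from \cite{IKT26}. We prove these estimates again, obtaining all the geometric input from one Taylor expansion. The link between stochastic completeness and bounded solutions of $\Delta h=h$ goes back to Khas'minskii \cite{Kha60}, and Masamune and Schmidt \cite{MS20} extended it to potentials. The link with $L^1$-cores is due to Davies \cite{Dav85}. We prove the implications that we need. Identity \eqref{intro} is an integrated version of the variation of constants formula for weak solutions (cf.\ Ball \cite{Bal77}), and passing from a core to the whole domain is the device behind the Trotter--Kato theorem (cf.\ \cite[Chapter 1]{EK86}).

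Semigroups have been used for exclusion processes before, notably by Nagy \cite{Nag02}, Redig, Saada and Sau \cite{RSS20} and Faggionato \cite{Fag22}. Those arguments combine exact duality with the convergence of the semigroup of one random walk. Here the jump rates are not symmetric, so the equation for the mean occupation does not close, and we use only the limiting semigroup. For interacting diffusions, a law of large numbers was derived from a mild formulation by Bechtold and Coppini \cite{BC20}. Our contribution is the observation that, in $L^1$, the classical tools above suffice for the theorem of \cite{IKT26}.

Section \ref{s:model} describes the model and states the results. Section \ref{s:proof} proves the hydrodynamic limit, given the core property. Section \ref{s:uniq} proves the core property and the uniqueness of bounded weak solutions.

\medskip
\noindent\textbf{Notation.}
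\begin{itemize}
\item We write $(v,f):=\int_Mvf\,d\mu$ and $\|f\|_1:=\|f\|_{L^1(\mu)}$. For a measure $\pi$, we write $\lan\pi,f\ran:=\int_Mf\,d\pi$.
\item The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\rho\searrow0$. They may depend on the test function and on $T$, but are always uniform in the configuration and in $t\in[0,T]$.
\item An estimate on cells holds \textit{locally uniformly} if, for each compact $K\subset M$, it is uniform over the cells that meet $K$ and over their neighbors.
\end{itemize}

\section{Model and main results}\label{s:model}

The setting is that of \cite[Section 2]{IKT26}, in lighter notation.

\subsection{Weighted Riemannian manifold}

Let $(M,g)$ be a connected, geodesically complete Riemannian manifold of dimension $d$, and let $w>0$ and $V\ge0$ be smooth functions on $M$. Put $\mu_\alpha:=w^\alpha\,{\rm vol}_g$ and $\mu:=\mu_1$. With $\Delta={\rm div}\,\nabla$, define
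\[
\Delta_1f:=\Delta f+g(\nabla\log w,\nabla f),\qquad Lf:=\Delta_1f-Vf.
\]
Let $p(t,x,y)$ be the minimal heat kernel of $\Delta_1$. The manifold is \textit{stochastically complete} if
\begin{equation}\label{SC}
\int_Mp(t,x,y)\,\mu(dy)=1,\qquad t>0,\ x\in M.
\end{equation}
The operator $L$ on $C_c^\infty(M)$ is essentially self-adjoint in $L^2(\mu)$. We denote by $(P_t)_{t\ge0}$ the semigroup generated by its closure. The symmetric integral kernel $p^V(t,x,y)$ of $P_t$ is the \textit{minimal Schr\"odinger kernel}.

We use three textbook facts, none of which involves stochastic completeness.
\begin{description}
\item[(F1)] The semigroup $(P_t)$ is associated with the Dirichlet form obtained by closing $\int_M(|\nabla f|^2+Vf^2)\,d\mu$ on $C_c^\infty(M)$. Hence it is sub-Markovian and induces a strongly continuous contraction semigroup on $L^1(\mu)$ (see \cite[Sections 1.3 and 1.4]{Dav89} or \cite[Section 2.2]{MS20}).
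\item[(F2)] (Minimality of $p$.) If $z\ge0$ is smooth on $[0,\tau]\times M$ and $\partial_tz\ge\Delta_1z$, then $z(t,x)\ge\int_Mp(t,x,y)z(0,y)\,\mu(dy)$ for $0<t<\tau$ (see \cite[Theorem 8.1]{Gri09}).
\item[(F3)] (Weyl's lemma.) A distributional solution of a homogeneous linear elliptic equation with smooth coefficients is smooth (see \cite[Chapter 6]{Fol95}).
\end{description}

Let $A$ be the generator of $(P_t)$ in $L^1(\mu)$, with domain $D(A)$ and graph norm $\|f\|_1+\|Af\|_1$. As for every strongly continuous contraction semigroup, $P_t$ preserves $D(A)$, and for $f\in D(A)$,
\begin{equation}\label{semigroup}
AP_tf=P_tAf,\qquad P_tf-f=\int_0^tP_sAf\,ds,\qquad \|f\|_1\le\|(1-A)f\|_1.
\end{equation}
For $\varphi\in C_c^\infty(M)$, the identity $P_t\varphi-\varphi=\int_0^tP_sL\varphi\,ds$ holds in $L^2(\mu)$, and the integrand is also continuous in $L^1(\mu)$. Thus $\varphi\in D(A)$ and $A\varphi=L\varphi$.

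\subsection{Random walk via graph discretization}

For each small $\rho>0$, let $\X=\X_{k(\rho)}$ be a countable partition of $M$ into connected measurable cells of finite positive measure. Each cell $X$ has a reference point $x(X)\in X$, and we abbreviate $f_X:=f(x(X))$. Two cells are neighbors, written $X\sim Y$, if their Hausdorff distance $d_H(X,Y)$ is less than $\rho$. The assumptions on the partitions are as follows.
\begin{description}
\item[(A)] Every ball contains only finitely many cells.
\item[(B)] The mesh $\ell:=\sup_{X\in\X}{\rm diam}(X)$ is finite.
\item[(C)] We have $\ell=o(\rho^3)$ and, for every ball $B$,
\[
\sup\Big\{\Big|\frac{\mu(Y)}{\mu(X)}-1\Big|\,;\ X,Y\subset B,\ X\sim Y\Big\}=o(\rho^2).
\]
\end{description}
Let $\mathcal N(X)$ be the union of the neighbors of $X$. For any cell $Y$ and any $y\in Y$, the triangle inequality gives $|d_H(X,Y)-d(x(X),y)|\le\ell$. Therefore
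\begin{equation}\label{balls}
B(x(X),\rho-\ell)\subset\mathcal N(X)\subset B(x(X),\rho+\ell),
\end{equation}
and each cell has finitely many neighbors. With $\omega_d$ the volume of the Euclidean unit ball, set
\[
\delta:=\frac{\rho^2}{2(d+2)},\qquad
q(X,Y):=\frac{\mu_{1/2}(Y)\,\mathbf 1_{\{X\sim Y\}}}{\mu_{1/2}(\mathcal N(X))},\qquad
m(X):=\frac{\mu_{1/2}(X)\,\mu_{1/2}(\mathcal N(X))}{\omega_d\rho^d}.
\]
Then $q$ is the transition probability of a reversible random walk:
\begin{equation}\label{balance}
\sum_Yq(X,Y)=1,\qquad m(X)q(X,Y)=m(Y)q(Y,X).
\end{equation}

\subsection{Exclusion process on the proximity graph}

Give $\mathcal X:=\{0,1\}^{\X}$ the product topology. For $\eta\in\mathcal X$, let $\eta^{XY}$ be obtained by exchanging $\eta(X)$ and $\eta(Y)$, and let $\eta^X$ be obtained by emptying $X$. A function $F$ on $\mathcal X$ is \textit{local} if it depends on finitely many coordinates. The diffusively rescaled generator, which is $\delta^{-1}\mathcal L_{1/2,\delta}$ in \cite{IKT26}, acts on local functions by
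\begin{align}
\G F(\eta):={}&\frac1\delta\sum_{X,Y}(1-\delta V_X)_+\,q(X,Y)\,\eta(X)\big(1-\eta(Y)\big)\big(F(\eta^{XY})-F(\eta)\big)\notag\\
&+\sum_X\min\{V_X,\delta^{-1}\}\,\eta(X)\big(F(\eta^X)-F(\eta)\big).\label{gen}
\end{align}
Fix $T>0$. By an \textit{exclusion process with killing} we mean any c\`adl\`ag $\mathcal X$-valued process $(\xi^\rho_t)_{0\le t\le T}$ such that
\begin{equation}\label{MP}
Z^F_t:=F(\xi^\rho_t)-F(\xi^\rho_0)-\int_0^t\G F(\xi^\rho_s)\,ds
\end{equation}
is a martingale for every local $F$. Such a process exists for every initial law. Indeed, $\mathcal X$ is compact, the local functions are dense in $C(\mathcal X)$, and $\G$ maps them to local functions, annihilates constants and satisfies the positive maximum principle. These are the hypotheses of \cite[Chapter 4, Theorem 5.4 and Remark 5.5]{EK86}. Our results hold for every choice of the process.

To a configuration $\eta$ we attach the \textit{canonical empirical measure} of \cite{IKT26} and a step function:
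\[
\pi^\rho(\eta):=\sum_X\eta(X)\,m(X)\,\delta_{x(X)},\qquad
\bar\eta:=\sum_X\eta(X)\,\mathbf 1_X.
\]
Note that $0\le\bar\eta\le1$ on all of $M$.

\subsection{Hydrodynamic equation}

Fix a Borel function $u_0:M\to[0,1]$ and consider the problem
\begin{equation}\label{heat}
\partial_tu=\Delta_1u-Vu,\qquad u(0,\cdot)=u_0.
\end{equation}

\begin{df}\label{df:weak}
A bounded weak solution to \eqref{heat} is a vaguely continuous path of measures $(v_t\,\mu)_{0\le t\le T}$ such that $v_0=u_0$, $0\le v_t\le C$ a.e.\ for a constant $C$ independent of $t$, and
\begin{equation}\label{weak}
(v_t-u_0,\varphi)=\int_0^t(v_s,L\varphi)\,ds,\qquad \varphi\in C_c^\infty(M),\ 0\le t\le T.
\end{equation}
\end{df}

From now on, $u_t$ denotes the function
\begin{equation}\label{u}
u_t(x):=\int_Mp^V(t,x,y)\,u_0(y)\,\mu(dy),\qquad t>0.
\end{equation}
By (F1) and the symmetry of $p^V$,
\begin{equation}\label{dual}
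0\le u_t\le1,\qquad (u_t,f)=(u_0,P_tf),\qquad f\in L^1(\mu),\ t\ge0.
\end{equation}

\begin{tm}[{\cite[Theorem 2.5]{IKT26}}]\label{tm:uniq}
If $M$ is stochastically complete, then $(u_t\,\mu)_{0\le t\le T}$ is the unique bounded weak solution to \eqref{heat}.
\end{tm}

Stochastic completeness enters this theorem and the hydrodynamic limit only through the following proposition. Both statements are proved in Section \ref{s:uniq}.

\begin{pr}\label{pr:core}
If $M$ is stochastically complete, then $C_c^\infty(M)$ is dense in $D(A)$ for the graph norm.
\end{pr}

\subsection{Main results}

\begin{tm}\label{tm:main}
Let $(M,g,\mu)$ be geodesically and stochastically complete, and assume {\bf(A)}, {\bf(B)} and {\bf(C)}. Suppose that, for every $\varphi\in C_c^\infty(M)$,
\begin{equation}\label{ini}
\lan\pi^\rho(\xi^\rho_0),\varphi\ran\longrightarrow\int_Mu_0\varphi\,d\mu\quad\mbox{in probability as }\rho\searrow0.
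\end{equation}
Then, for every $\varphi\in C_c^\infty(M)$,
\begin{equation}\label{claim}
\lim_{\rho\searrow0}\E\Big[\sup_{0\le t\le T}\Big|\lan\pi^\rho(\xi^\rho_t),\varphi\ran-\int_Mu_t\varphi\,d\mu\Big|\Big]=0,
\end{equation}
where $(u_t\,\mu)_{0\le t\le T}$ is the unique bounded weak solution to \eqref{heat}.
\end{tm}

By Markov's inequality, \eqref{claim} implies convergence in probability at each $t\in[0,T]$, which is the assertion of \cite[Theorem 2.7]{IKT26}. The next statement contains \cite[Corollaries 2.8 and 2.9]{IKT26}, where $a_\rho(X)$ is respectively $\mu_{1/2}(X)$ and independent of $X$.

\begin{co}\label{co}
Let $a_\rho:\X\to(0,\infty)$ satisfy $a_\rho(X)/\mu_{1/2}(X)\to1$ locally uniformly. Then Theorem \ref{tm:main} remains true if, in \eqref{ini} and \eqref{claim}, we replace $\pi^\rho(\eta)$ by $\sum_X\eta(X)a_\rho(X)\delta_{x(X)}$ and $d\mu$ by $d\mu_{1/2}$.
\end{co}

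\section{Proof of Theorem \ref{tm:main}}\label{s:proof}

Call a bounded family $v=(v_t)_{0\le t\le T}$ in $L^\infty(\mu)$ \textit{admissible} if $t\mapsto(v_t,f)$ is c\`adl\`ag for every $f\in L^1(\mu)$. Its \textit{residual} is
\begin{equation}\label{residual}
R_t(v;f):=(v_t-u_0,f)-\int_0^t(v_s,Af)\,ds,\qquad f\in D(A).
\end{equation}
For $f\in L^1(\mu)$, the series $(\bar\eta,f)=\sum_X\eta(X)\int_Xf\,d\mu$ converges uniformly on $\mathcal X$, so its sum is continuous in $\eta$. Hence the paths of $\bar\xi^\rho=(\bar\xi^\rho_t)_{0\le t\le T}$ are admissible, and we may define a seminorm on $D(A)$ by
\[
\mathcal R_\rho(f):=\E\Big[\sup_{0\le t\le T}|R_t(\bar\xi^\rho;f)|\Big].
\]
We first show that $\mathcal R_\rho\to0$ on $C_c^\infty(M)$. We then bound the error in \eqref{claim} in terms of $\mathcal R_\rho$.

\subsection{Preliminary computations}\label{s:prelim}

\begin{lm}\label{lm:geo}
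Let $\varphi\in C^\infty(M)$. The following estimates hold locally uniformly:
\begin{enumerate}
\item[\rm(i)] $m(X)=(1+o(1))\,\mu(X)$;
\item[\rm(ii)] $m(Y)=(1+o(\delta))\,m(X)$ for $Y\sim X$;
\item[\rm(iii)] $\sum_Yq(X,Y)(\varphi_Y-\varphi_X)=\delta\,(\Delta_1\varphi)_X+o(\delta)$.
\end{enumerate}
\end{lm}

\begin{proof}
We claim that there is a continuous function $\kappa$ on $M$ such that, for each $f\in C^\infty(M)$, locally uniformly,
\begin{equation}\label{expansion}
Sf(X):=\frac1{\omega_d\rho^d}\sum_{Y\sim X}\mu_{1/2}(Y)f_Y
=w_X^{1/2}\big(f+\delta\Delta_1f+\delta\kappa f\big)_X+o(\delta).
\end{equation}
Put $x=x(X)$. The injectivity radius is bounded below on compact sets, so we may use normal coordinates at $x$ for small $\rho$. Let $J_x(y)$ be the Jacobian of $\exp_x$ at $y\in T_xM$. It is smooth in $(x,y)$ near the zero section, with $J_x(0)=1$ and $\nabla J_x(0)=0$.

Replacing $\mu_{1/2}(Y)f_Y$ by $\int_Yf\,d\mu_{1/2}$ changes $Sf(X)$ by $O(\ell)$. By \eqref{balls}, the sets $\mathcal N(X)$ and $B(x,\rho)$ differ within a shell of volume $O(\rho^{d-1}\ell)$. Since $\ell/\rho=o(\delta)$, we get
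\[
Sf(X)=\frac1{\omega_d\rho^d}\int_{|y|<\rho}G(y)\,dy+o(\delta),\qquad G(y):=(w^{1/2}f)(\exp_xy)\,J_x(y).
\]
On the ball $\{|y|<\rho\}$, the mean of $(y^i)^2$ is $2\delta$, while $y^i$ and $y^iy^j$ ($i\ne j$) have mean zero. By Taylor's formula, the mean of $G$ is $G(0)+\delta\Delta_yG(0)+O(\rho^3)$, where $\Delta_y$ is the Euclidean Laplacian of $T_xM$. At the origin of normal coordinates, $\Delta_y$ agrees with $\Delta$. Using $2\nabla w^{1/2}=w^{1/2}\nabla\log w$, we find
\[
\Delta_yG(0)=\Delta(w^{1/2}f)(x)+(w^{1/2}f)(x)\,\Delta_yJ_x(0)=w^{1/2}(x)\,(\Delta_1f+\kappa f)(x),
\]
where $\kappa(x):=w^{-1/2}(x)\Delta(w^{1/2})(x)+\Delta_yJ_x(0)$. This proves \eqref{expansion}.

Now $m(X)=\mu_{1/2}(X)\,S1(X)$ and $w_X^{1/2}\mu_{1/2}(X)=(1+O(\ell))\mu(X)$. So \eqref{expansion} with $f=1$ gives
\[
m(X)=\big(1+\delta\kappa_X+o(\delta)\big)\mu(X).
\]
This implies (i). It also implies (ii), because for $Y\sim X$ we have $\kappa_Y-\kappa_X=o(1)$ by continuity and $\mu(Y)/\mu(X)=1+o(\delta)$ by {\bf(C)}. Finally,
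\[
\sum_Yq(X,Y)\varphi_Y=\frac{S\varphi(X)}{S1(X)}
=\frac{(1+\delta\kappa_X)\varphi_X+\delta(\Delta_1\varphi)_X+o(\delta)}{1+\delta\kappa_X+o(\delta)},
\]
which gives (iii).
\end{proof}

By (i) and uniform continuity, every $\psi\in C_c(M)$ satisfies
\begin{equation}\label{riemann}
\lan\pi^\rho(\eta),\psi\ran=(\bar\eta,\psi)+o(1)\quad\mbox{uniformly in }\eta\in\mathcal X.
\end{equation}

\subsection{Dynkin's martingale}\label{s:dynkin}

Fix $\varphi\in C_c^\infty(M)$. Consider the local function $F$ and its carr\'e du champ $\Gamma$ given by
\[
F(\eta):=\lan\pi^\rho(\eta),\varphi\ran=\sum_X\eta(X)m(X)\varphi_X,\qquad \Gamma:=\G(F^2)-2F\,\G F.
\]

\begin{lm}\label{lm:drift}
Uniformly in $\eta\in\mathcal X$, we have $\G F(\eta)=(\bar\eta,L\varphi)+o(1)$ and $\Gamma(\eta)=o(1)$.
\end{lm}

\begin{proof}
Let $I$ be the finite set of cells that meet the closed $1$-neighborhood of $\supp\varphi$. By Lemma \ref{lm:geo}(i),
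\begin{equation}\label{mass}
\sum_{X\in I}m(X)=O(1),\qquad \max_{X\in I}m(X)=O(\ell^d)=o(1).
\end{equation}
Take $\rho$ so small that $\delta V_X\le1$ for $X\in I$, and that $\varphi_X=\varphi_Y=0$ whenever $X\notin I$ and $Y\sim X$. Then only the terms with $X\in I$ contribute to \eqref{gen}.

Killing a particle at $X$ changes $F$ by $-m(X)\varphi_X$. By Lemma \ref{lm:geo}(ii), a jump from $X\in I$ to a vacant neighbor $Y$ changes $F$ by
\begin{equation}\label{jump}
m(Y)\varphi_Y-m(X)\varphi_X=m(X)\big(\varphi_Y-\varphi_X+o(\delta)\big)=m(X)\,O(\rho).
\end{equation}
Multiplication by $1-\delta V_X$ alters this quantity by $m(X)\,O(\delta\rho)=m(X)\,o(\delta)$. Hence, by \eqref{mass} and $\sum_Yq(X,Y)=1$,
\[
\G F(\eta)=\frac1\delta\sum_{X,Y}m(X)q(X,Y)\,\eta(X)\big(1-\eta(Y)\big)(\varphi_Y-\varphi_X)-\lan\pi^\rho(\eta),V\varphi\ran+o(1).
\]
We have written the sum over all pairs, since its terms with $X\notin I$ vanish. By \eqref{balance}, the expression $m(X)q(X,Y)\eta(X)\eta(Y)(\varphi_Y-\varphi_X)$ is antisymmetric in $(X,Y)$ and so sums to zero. We may therefore delete the factor $1-\eta(Y)$. Lemma \ref{lm:geo}(iii) and \eqref{mass} now give $\G F(\eta)=\lan\pi^\rho(\eta),L\varphi\ran+o(1)$, and the first assertion follows from \eqref{riemann}.

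The function $\Gamma$ is given by the right-hand side of \eqref{gen} with each increment of $F$ squared. Thus, by \eqref{jump} and \eqref{mass},
\[
0\le\Gamma(\eta)\le\sum_{X\in I}\Big(\frac{O(\rho^2)}\delta+V_X\varphi_X^2\Big)m(X)^2=O(1)\max_{X\in I}m(X)=o(1).\qedhere
\]
\end{proof}

\begin{lm}\label{lm:res}
Under \eqref{ini}, we have $\mathcal R_\rho(\varphi)\to0$ for every $\varphi\in C_c^\infty(M)$.
\end{lm}

\begin{proof}
Let $Z=Z^F$ be the bounded martingale \eqref{MP}. By \eqref{riemann} and Lemma \ref{lm:drift},
\[
R_t(\bar\xi^\rho;\varphi)=Z_t+\big\{F(\xi^\rho_0)-(u_0,\varphi)\big\}+o(1),
\]
uniformly in $t$ and in the sample path. The term in braces is bounded by \eqref{mass} and tends to zero in probability by \eqref{ini}. It therefore tends to zero in mean.

For the martingale, integration by parts gives
\[
d\big(F(\xi^\rho_t)^2\big)=2F(\xi^\rho_{t-})\,dZ_t+2(F\,\G F)(\xi^\rho_t)\,dt+d[Z]_t.
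\]
Taking expectations and using \eqref{MP} for $F^2$, we obtain the usual formula $\E[Z_T^2]=\E\int_0^T\Gamma(\xi^\rho_t)\,dt$. This is $o(1)$ by Lemma \ref{lm:drift}, so $\E[\sup_{t\le T}|Z_t|]\to0$ by Doob's inequality.
\end{proof}

\subsection{A Duhamel type formula}

The following identity is deterministic.

\begin{lm}\label{lm:duhamel}
For every admissible $v$, every $\varphi\in C_c^\infty(M)$ and every $t\in[0,T]$,
\begin{equation}\label{duhamel}
(v_t-u_t,\varphi)=R_t(v;\varphi)+\int_0^tR_s(v;P_{t-s}L\varphi)\,ds.
\end{equation}
\end{lm}

\begin{proof}
Put $\psi:=L\varphi\in C_c^\infty(M)\subset D(A)$. By \eqref{semigroup}, the curve $s\mapsto P_{t-s}\psi$ is continuous in the graph norm, and
\[
\int_r^tAP_{t-s}\psi\,ds=P_{t-r}\psi-\psi,\qquad \int_0^tP_{t-s}\psi\,ds=P_t\varphi-\varphi.
\]
The function $(v_r,AP_{t-s}\psi)$ is bounded, measurable in $r$ and continuous in $s$. Fubini's theorem therefore gives
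\begin{align*}
\int_0^tR_s(v;P_{t-s}\psi)\,ds
&=\int_0^t(v_s-u_0,P_{t-s}\psi)\,ds-\int_0^t\!\!\int_r^t(v_r,AP_{t-s}\psi)\,ds\,dr\\
&=\int_0^t(v_s-u_0,P_{t-s}\psi)\,ds-\int_0^t(v_r,P_{t-r}\psi-\psi)\,dr\\
&=\int_0^t(v_r,\psi)\,dr-(u_0,P_t\varphi-\varphi).
\end{align*}
Adding $R_t(v;\varphi)=(v_t-u_0,\varphi)-\int_0^t(v_r,\psi)\,dr$, we get $(v_t,\varphi)-(u_0,P_t\varphi)$. By \eqref{dual}, this equals $(v_t-u_t,\varphi)$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

\begin{proof}[{\bfseries Proof of Theorem \ref{tm:main}}]
Both $\bar\xi^\rho_t$ and $u_0$ take values in $[0,1]$. So, for every $\rho$,
\begin{equation}\label{equi}
\mathcal R_\rho(f)\le\|f\|_1+T\|Af\|_1,\qquad f\in D(A).
\end{equation}
Together with Lemma \ref{lm:res}, this gives
\[
\limsup_{\rho\searrow0}\mathcal R_\rho(f)\le\|f-\psi\|_1+T\|A(f-\psi)\|_1,\qquad \psi\in C_c^\infty(M).
\]
By Proposition \ref{pr:core}, it follows that $\mathcal R_\rho(f)\to0$ for every $f\in D(A)$.

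Now apply \eqref{duhamel} to $v=\bar\xi^\rho$ and substitute $r=t-s$. Taking the supremum over $t$ and then the expectation, we obtain
\[
\E\Big[\sup_{0\le t\le T}\big|(\bar\xi^\rho_t-u_t,\varphi)\big|\Big]\le\mathcal R_\rho(\varphi)+\int_0^T\mathcal R_\rho(P_rL\varphi)\,dr.
\]
The integrand tends to zero for each $r$. By \eqref{equi} and \eqref{semigroup}, it is continuous in $r$ and at most $\|L\varphi\|_1+T\|L(L\varphi)\|_1$. The right-hand side thus tends to zero by dominated convergence, and \eqref{riemann} yields \eqref{claim}. Theorem \ref{tm:uniq} identifies $(u_t\,\mu)$ as the unique bounded weak solution.
\end{proof}

\begin{proof}[{\bfseries Proof of Corollary \ref{co}}]
By Lemma \ref{lm:geo}(i), we have $a_\rho(X)=(1+o(1))\,w_X^{-1/2}m(X)$ locally uniformly. Hence
\[
\sum_X\eta(X)a_\rho(X)\varphi_X=\lan\pi^\rho(\eta),w^{-1/2}\varphi\ran+o(1)
\]
uniformly in $\eta$. Also, $\varphi\,d\mu_{1/2}=w^{-1/2}\varphi\,d\mu$. Since $\varphi\mapsto w^{-1/2}\varphi$ is a bijection of $C_c^\infty(M)$, the modified hypothesis and conclusion are equivalent to the original ones.
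\end{proof}

\section{Uniqueness of bounded weak solutions to \eqref{heat}}\label{s:uniq}

It remains to prove Proposition \ref{pr:core} and Theorem \ref{tm:uniq}. We assume \eqref{SC} throughout. The only result of Section \ref{s:proof} used below is Lemma \ref{lm:duhamel}.

\subsection{The core property}

\begin{lm}\label{lm:liouville}
If $h\in C^\infty(M)$ is bounded and $Lh=h$, then $h=0$.
\end{lm}

\begin{proof}
Put $b:=\sup_Mh^2$. Since $V\ge0$,
\[
\Delta_1(h^2)=2(1+V)h^2+2|\nabla h|^2\ge2h^2.
\]
Thus $z(t,x):=e^4b-e^{2t}h(x)^2$ is non-negative on $[0,2]\times M$ and satisfies $\partial_tz\ge\Delta_1z$. Moreover, $z(0,\cdot)\ge e^4b-b$. By (F2) and \eqref{SC}, we get $z(1,\cdot)\ge e^4b-b$, that is, $e^2h^2\le b$. Hence $e^2b\le b$, and $b=0$.
\end{proof}

\begin{proof}[{\bfseries Proof of Proposition \ref{pr:core}}]
Suppose that $h\in L^\infty(\mu)$ satisfies $(h,(1-L)\varphi)=0$ for all $\varphi\in C_c^\infty(M)$. Since $L$ is symmetric with respect to $\mu$, this says that $Lh=h$ in the sense of distributions. Then $h$ is smooth by (F3) and vanishes by Lemma \ref{lm:liouville}. By the Hahn--Banach theorem, $(1-L)C_c^\infty(M)$ is dense in $L^1(\mu)$.

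Given $f\in D(A)$, choose $\varphi_n\in C_c^\infty(M)$ with $\|(1-A)(\varphi_n-f)\|_1\to0$. The inequality in \eqref{semigroup} gives $\|\varphi_n-f\|_1\to0$, and then $\|A(\varphi_n-f)\|_1\to0$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{tm:uniq}}

\begin{proof}[{\bfseries Proof of Theorem \ref{tm:uniq}}]
By \eqref{dual} and (F1), the path $(u_t\,\mu)$ is vaguely continuous and its densities lie in $[0,1]$. For $\varphi\in C_c^\infty(M)$, \eqref{dual} and \eqref{semigroup} give
\[
(u_t-u_0,\varphi)=(u_0,P_t\varphi-\varphi)=\int_0^t(u_0,P_sL\varphi)\,ds=\int_0^t(u_s,L\varphi)\,ds.
\]
So $(u_t\,\mu)$ is a bounded weak solution.

Let $(v_t\,\mu)$ be any bounded weak solution. The map $t\mapsto(v_t,f)$ is continuous for $f\in C_c(M)$. Since $v$ is bounded, it is continuous for all $f\in L^1(\mu)$, and $v$ is admissible. The linear functional $R_t(v;\cdot)$ is continuous in the graph norm and vanishes on $C_c^\infty(M)$ by \eqref{weak}. By Proposition \ref{pr:core}, it vanishes on $D(A)$. Lemma \ref{lm:duhamel} now gives $v_t=u_t$ a.e.\ for every $t\in[0,T]$.
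\end{proof}

\begin{re}
Condition \eqref{SC} was used only in Lemma \ref{lm:liouville}. All the results of Section \ref{s:model} therefore hold whenever the conclusion of that lemma does. Masamune and Schmidt \cite{MS20} show that this conclusion is equivalent to the generalized conservation property $P_t1+\int_0^tP_sV\,ds=1$, and that every geodesically complete weighted manifold has this property for a suitable $V$. With such killing, the hydrodynamic limit also holds on stochastically incomplete manifolds.
\end{re}

\end{document}
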